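\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\sc #1:}\ \ }

\begin{document}

\title{\bf The control-to-state operator of the parabolic $p$-Laplace equation is not directionally differentiable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

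\noindent{\bf Abstract.}
The solution of $\partial_ty-\Delta_py=u$ is a Lipschitz function of the distributed control $u$. We settle the question of whether it is a differentiable one. For every $p\in(1,\infty)\setminus\{2\}$ and every dimension $n\ge2$, we construct an arbitrarily small, continuous and compactly supported control at which the difference quotients in a smooth direction do not converge, even in the sense of distributions. This includes $p=4$, where the equation is polynomial. In contrast, we show that the resolvent of the $p$-Laplacian is G\^ateaux differentiable everywhere, with no assumption on the critical set of the state.

\medskip
\noindent{\bf AMS (MOS) subject classification:} 35K92, 35B30, 49J50, 49K20, 49K40.

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be bounded and open, let $T>0$, and put $Q:=\Omega\times(0,T)$. The model problem in the control of parabolic equations with gradient-dependent diffusion is the following.

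\medskip\noindent{\bf (CP)} \ Minimize
\begin{equation}\label{cost}
\mathcal J(y,u)=\frac12\int_Q|y-y_Q|^2+\frac{\alpha_u}2\int_Q|u|^2
\end{equation}
among the controls with $|u|\le u_{\max}$ a.e.\ in $Q$, where $y$ solves
\begin{align}
&\partial_ty-\dv\bigl(|\nabla y|^{p-2}\nabla y\bigr)=u\quad\text{in }Q,\label{ss1}\\
&y=0\quad\text{on }\partial\Omega\times(0,T),\label{ss2}\\
&y(0)=0\quad\text{in }\Omega.\label{ss3}
\end{align}
Here $1<p<\infty$, $\alpha_u\ge0$, $u_{\max}>0$ and $y_Q\in L^2(Q)$ are given. By monotonicity, the control-to-state operator $\cS:u\mapsto y$ is globally Lipschitz in $L^2(Q)$. The usual route to optimality conditions and to gradient methods is to differentiate $\cS$. Formally, its derivative in a direction $h$ solves
\begin{equation}\label{lin}
\partial_tz-\dv\bigl(a'(\nabla y)\nabla z\bigr)=h,\qquad a(\xi):=|\xi|^{p-2}\xi .
\end{equation}
On the critical set $\{\nabla y=0\}$, the conductivity in \eqref{lin} is zero if $p>2$ and infinite if $p<2$. The problem is whether $\cS$ has a derivative nevertheless.

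This difficulty goes back to the work of Casas and Fern\'andez on elliptic equations. In \cite{CF93} they introduced Sobolev spaces with state-dependent weights in order to differentiate the state of nondegenerate equations. In \cite{CF91} they treated coefficients that are nonsmooth at $\nabla y=0$ by perturbing the operator. For parabolic equations, Casas, Fern\'andez and Yong \cite{CFY} proved G\^ateaux differentiability under additional assumptions and used regularization otherwise. Approximation is also the tool in later work on the control of the $p$-Laplacian, see \cite{LL}. Linearization results for the elliptic $p$-Laplacian are available for radial solutions \cite{Ge}, and for regularized operators or solutions without critical points \cite{HHM,CaFe}.

Related problems give no clear indication of the answer. Solution operators are differentiable for some non-Lipschitz semilinear equations \cite{Ch24}, and directionally differentiable for parabolic obstacle problems \cite{Ch19,BlCh}. On the other hand, directional differentiability can fail for sweeping processes in polyhedra \cite{BrCh}. The latter are nonsmooth problems, whereas the field $a$ is of class $C^1$ for $p>2$. To our knowledge, the differentiability of $\cS$ had been neither proved nor disproved for any $p\ne2$ and $n\ge2$.

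We show that the answer is negative in all of these cases. There are a continuous control $\bar u$ and test functions $h,\psi$ such that $\tau\mapsto\int_Q\cS(\bar u+\tau h)\,\psi$ has no right derivative at $\tau=0$ (Theorems \ref{Tdeg} and \ref{Tsing}). The obstruction lies in the time dependence of the critical set: the stationary problem, and hence every implicit Euler discretization of \eqref{ss1}, has an everywhere differentiable solution operator (Theorem \ref{Tell}).

Both counterexamples use the control to prescribe the conductivity in \eqref{lin}. If the temperature in a ball is averaged over thin parallel slices, and the slices are turned slowly, then the temperature profile turns with them at almost no loss. The principle behind this is known. Rotation by many nearby projections underlies the divergent products of projections in \cite{KP}, and Fritz and Rivera \cite{FR}, building on the countercurrent heat exchanger, showed that iterated averaging can approximate any measure-preserving automorphism. For $p<2$ we realize infinitely many half turns in finite time. For $p>2$ the available conductivity is too small for this, and the main work is to find a substitute. We build a thin layer of rotating balls which conducts heat when certain finer layers inside it insulate, and insulates when they conduct. These layers are then nested infinitely often.

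\paragraph{Plan of the paper.}
Section 2 collects the hypotheses and standard facts on the state equation. Section 3 treats the stationary problem and is not used in the counterexamples. These are constructed in Section 4 for $p>2$ and in Section 5 for $p<2$. Section 6 draws the consequences for {\bf (CP)}.

\medskip
We write $H:=L^2(\Omega)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and $V:=W^{1,p}_0(\Omega)\cap H$. The norm of $L^q$ is $\|\cdot\|_q$, and $\nabla$ acts on the space variables. Points of $\R^n$ are written $x=(x_1,x')$. Moreover, $B$ is the open unit ball, $K:=(-1,1)^n$, and
\[
e(\vartheta):=(\cos\vartheta,\sin\vartheta,0,\dots,0),\qquad \cP y:=\partial_ty-\dv a(\nabla y).
\]

\section{Hypotheses and preliminary facts on the state equation}

We assume throughout:

\medskip
\noindent{\bf (H1)} \ $n\ge2$, $T>0$, and $\Omega\subset\R^n$ is bounded and open, with $0\in\Omega$.

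\noindent{\bf (H2)} \ $1<p<\infty$ and $p\ne2$.

\medskip\noindent
The condition $0\in\Omega$ is only a normalization.

The operator $-\Delta_p$ is the subdifferential in $H$ of the convex and lower semicontinuous functional $\frac1p\int_\Omega|\nabla v|^p$ with domain $V$. By \cite[Thm.~3.6]{Br}, for every $u\in L^2(Q)$ and every initial value in $H$, the problem \eqref{ss1}--\eqref{ss2} has a unique solution
\[
y\in C^0([0,T];H)\cap H^1_{\rm loc}((0,T];H)\cap L^p(0,T;V).
\]
Two solutions satisfy
\begin{equation}\label{stab}
\|y_1(t)-y_2(t)\|_q\le\|y_1(0)-y_2(0)\|_q+\int_0^t\|u_1-u_2\|_q\,,\qquad q\in\{2,\infty\}.
\end{equation}
For $q=2$ one tests the difference of the equations by $y_1-y_2$. For $q=\infty$ one tests by $(\pm(y_1-y_2)-k(t))^+$, where $k(t)$ is the right-hand side of \eqref{stab}.

For $(\xi,\xi')\ne(0,0)$ let $A(\xi,\xi'):=\int_0^1a'(\xi+r\xi')\,dr$. This matrix is symmetric, and $a(\xi+\xi')-a(\xi)=A(\xi,\xi')\xi'$. The eigenvalues of $a'(\xi)$ are $|\xi|^{p-2}$ and $(p-1)|\xi|^{p-2}$. Since $p-2>-1$, integration gives the familiar bounds
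\begin{equation}\label{Abound}
c_p(|\xi|+|\xi'|)^{p-2}\,\mathrm{Id}\le A(\xi,\xi')\le C_p(|\xi|+|\xi'|)^{p-2}\,\mathrm{Id}.
\end{equation}
Here and below, $c_p$ and $C_p$ are positive constants depending only on $p$.

Let $y$ and $y_\tau$ be solutions with controls $u$ and $u+\tau h$, where $\tau>0$. We put
\[
z_\tau:=\frac{y_\tau-y}\tau,\qquad j_\tau:=\frac{a(\nabla y_\tau)-a(\nabla y)}\tau,\qquad
\omega_\tau:=(|\nabla y|+\tau|\nabla z_\tau|)^{(p-2)/2}.
\]
Then, with the convention that the products vanish where $\nabla z_\tau=0$,
\begin{gather}
\partial_tz_\tau-\dv j_\tau=h,\label{dq}\\
j_\tau\cdot\nabla z_\tau\ge c_p\,\omega_\tau^2|\nabla z_\tau|^2,\qquad |j_\tau|\le C_p\,\omega_\tau^2|\nabla z_\tau|.\label{flux}
\end{gather}
For zero initial values we also write $z_\tau(u;h):=(\cS(u+\tau h)-\cS(u))/\tau$.

Finally, the equation has a scaling invariance. If $\lambda,\delta,s>0$ and
\begin{equation}\label{scal}
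y(x,t)=\lambda\delta\,Y(x/\delta,t/s),\qquad \lambda^{p-2}s=\delta^2,
\end{equation}
then $\cP y(x,t)=\lambda^{p-1}\delta^{-1}(\cP Y)(x/\delta,t/s)$.

\section{Differentiability in the stationary case}

In this section, either $\sigma>0$, or else $\sigma=0$ and $2n/(n+2)\le p<2$. For $u\in H$ let $y=\cS_\sigma(u)\in V$ be the solution of $\sigma y-\Delta_py=u$, and let $G:=\{\nabla y\ne0\}$. For $v\in V$ we put $\mathcal Dv:=a'(\nabla y)^{1/2}\nabla v$ on $G$ and $\mathcal Dv:=0$ elsewhere. We define a subspace $X$ of $H\times H^n$ by
\begin{align*}
X&:=\overline{\{(v,\mathcal Dv):v\in V\}}&&\text{if }p>2,\\
X&:=\{(v,\mathcal Dv):v\in V,\ \mathcal Dv\in H^n,\ \nabla v=0\text{ a.e.\ off }G\}&&\text{if }p<2.
\end{align*}
The use of such spaces goes back to \cite{CF93}. The proof below follows the scheme used in \cite{Ch24} for a semilinear equation.

\begin{theorem}\label{Tell}
The operator $\cS_\sigma:H\to H$ is G\^ateaux differentiable at every $u\in H$. Its derivative in the direction $h$ is the first component of the unique $(z,g)\in X$ with
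\begin{equation}\label{ellin}
\sigma(z,v)+(g,k)=(h,v)\qquad\text{for all }(v,k)\in X.
\end{equation}
\end{theorem}

\begin{proof}
For $0<\tau\le1$ let $y_\tau:=\cS_\sigma(u+\tau h)$ and $z_\tau:=(y_\tau-y)/\tau$. Put $A_\tau:=A(\nabla y,\tau\nabla z_\tau)$ and $g_\tau:=A_\tau^{1/2}\nabla z_\tau$, all powers of $A_\tau$ being set to zero where $\nabla y=\nabla z_\tau=0$. Then
\begin{equation}\label{elldq}
\sigma(z_\tau,v)+\int_\Omega g_\tau\cdot A_\tau^{1/2}\nabla v=(h,v)\quad\text{for }v\in V,
\end{equation}
and in particular $\sigma\|z_\tau\|^2+\|g_\tau\|^2=(h,z_\tau)$.

If $p<2$, then $A_\tau^{-1/2}$ is bounded in $L^{2p/(2-p)}$, by \eqref{Abound} and because $y_\tau$ is bounded in $V$. Hence $\|\nabla z_\tau\|_p\le C\|g_\tau\|$. If $p>2$, then $\tau^{p-2}\|\nabla z_\tau\|_p^p\le C\|g_\tau\|^2$. In all cases, $(z_\tau,g_\tau)$ is bounded in $H\times H^n$, and $\tau\nabla z_\tau\to0$ in $L^p$. Along a subsequence of any sequence $\tau\to0$, the last convergence holds a.e., and $(z_\tau,g_\tau)$ converges weakly to some $(z,\tilde g)$. Put $g:=\tilde g1_G$.

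Let $p>2$. On $G$ we have $\mathcal Dz_\tau=a'(\nabla y)^{1/2}A_\tau^{-1/2}g_\tau$, where the matrix factor is bounded and tends to the identity a.e. Thus $\mathcal Dz_\tau\to g$ weakly, and $(z,g)\in X$. By Vitali's theorem, $A_\tau^{1/2}\nabla v\to\mathcal Dv$ in $H^n$ for $v\in V$. Hence \eqref{elldq} gives \eqref{ellin}.

Let $p<2$. By Vitali's theorem, $A_\tau^{-1/2}\to1_G\,a'(\nabla y)^{-1/2}$ in $L^{2p/(2-p)}$. Passing to the limit in $\nabla z_\tau=A_\tau^{-1/2}g_\tau$, we find $(z,g)\in X$. For $(v,\mathcal Dv)\in X$ we have $|A_\tau^{1/2}\nabla v|\le C|\mathcal Dv|$, so \eqref{ellin} follows by dominated convergence.

Testing by the difference of two solutions shows that \eqref{ellin} has at most one solution. Moreover,
\[
\sigma\|z_\tau\|^2+\|g_\tau\|^2\to(h,z)=\sigma\|z\|^2+\|g\|^2 .
\]
Therefore $\tilde g=g$, and both $g_\tau$ and $\sigma z_\tau$ converge strongly. If $\sigma=0$, then $\nabla z_\tau=A_\tau^{-1/2}g_\tau$ converges strongly in $L^p$. In either case $z_\tau\to z$ in $H$, and by uniqueness this holds for the whole family. The limit is linear in $h$, and the above bounds give $\|z\|\le C\|h\|$.
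\end{proof}

\begin{remark}
The chain rule holds for G\^ateaux differentiable Lipschitz maps. Hence the implicit Euler scheme for \eqref{ss1}--\eqref{ss3} has an everywhere G\^ateaux differentiable control-to-state operator, whatever the step size.
\end{remark}

\section{Nondifferentiability of the control-to-state operator for $p>2$}

\begin{theorem}\label{Tdeg}
Assume {\bf (H1)} and $p>2$. For every $\eps_0>0$ there exist $\bar u\in C_c^0(Q)$ with $\|\bar u\|_\infty\le\eps_0$ and $h,\psi\in C_c^\infty(Q)$ such that
\begin{equation}\label{main}
\liminf_{\tau\searrow0}\int_Qz_\tau(\bar u;h)\,\psi\le-\frac14,\qquad
\limsup_{\tau\searrow0}\int_Qz_\tau(\bar u;h)\,\psi\ge\frac14 .
\end{equation}
\end{theorem}

The proof occupies this section. We fix $\beta$ with $\frac1{p-1}<\beta-1<\frac1{p-2}$, so that
\[
\alpha:=(\beta-1)(p-2)<1,\qquad\gamma:=(\beta-1)(p-1)-1>0 .
\]
A function $y$ on a space-time cylinder is called \emph{admissible} if $y\in C^1_c$ and the first spatial derivatives of $a(\nabla y)$ exist and are continuous. If $y$ is admissible on $Q$, then $\cP y\in C^0_c(Q)$ and $\cS(\cP y)=y$.

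\paragraph{Paths.}
We never solve the degenerate equation \eqref{lin}. Instead, we use a larger class of functions which is stable under limits. Let $O$ be a bounded open set, let $J$ be a compact interval, and let $\nabla y$ be bounded and continuous on $O\times J$. Put $\omega:=|\nabla y|^{(p-2)/2}$. A \emph{path} of $y$ on $O\times J$ is a weakly continuous function $z:J\to L^2(O)$ with $|z|\le1$, together with a vector field $f$, such that
\[
\partial_tz=\dv(\omega f)\ \text{ in distributions},\qquad \nabla z\in L^2_{\rm loc}(\{\omega>0\}),
\]
and such that the \emph{action}
\[
\cA:=\int_{O\times J}|f|^2+\int_{\{\omega>0\}}\omega^2|\nabla z|^2
\]
is finite. Paths can be restricted to subcylinders. Under the scaling \eqref{scal}, paths $(z,f)$ of $Y$ correspond to paths $(z,s^{-1/2}f)(x/\delta,t/s)$ of $y$, and the action is multiplied by $\delta^n$.

Let $[t',t]\subset J$, and let $\omega=0$ on $(O\setminus E)\times[t',t]$, where $E$ is relatively closed in $O$. Then $z$ does not depend on time there. Consequently,
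\begin{equation}\label{test}
\int_O(z(t)-z(t'))\,\chi=-\int_{t'}^t\!\int_E\omega f\cdot\nabla\chi
\end{equation}
for every $\chi\in L^\infty(O)$ that agrees near $E$ with a function in $C^1_c(O)$. In particular, $\int_Oz\chi$ is conserved if $E$ is compact and $\chi$ is locally constant near $E$.

\paragraph{Switches.}
A \emph{switch} of $y$ is a set $K^*\times I$, with $K^*$ an open axis-parallel cube with center $c$ and $I$ an open interval, on which
\begin{equation}\label{switch}
y=\theta(t)\,|x_1-c_1|^\beta\,\eta(x),\qquad0\le\theta\in C_c^\infty(I),\quad0\le\eta\in C_c^\infty(K^*).
\end{equation}
Such a function is admissible, because the spatial derivatives of $a(\nabla y)$ are $O(|x_1-c_1|^\gamma)$.

The \emph{ridge} of the switch is $\Gamma:=\{x_1=c_1,\ \theta\eta>0\}$. Near each of its points, $\omega^2$ is bounded below by a positive multiple of $|x_1-c_1|^\alpha$, so $1/\omega$ is square integrable. The gradient of a path is therefore locally integrable up to $\Gamma$ from both sides, and the path has one-sided traces $z^\pm$ on $\Gamma$. We say that, for a given path $z$, the switch is
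\begin{itemize}
\item \emph{conducting} if $z^+=z^-$ a.e.\ on $\Gamma$, that is, if the distributional gradient of $z$ is locally integrable near $\Gamma$;
\item \emph{insulating} if $\int_{K^*}\sgn(x_1-c_1)\,z(t)$ has the same value at both endpoints of $I$.
\end{itemize}

\begin{lemma}\label{Lcomp}
Let $y$ be admissible on $Q$ and vanish for $t\le t_1$, and let $J:=[t_1,T]$.

{\rm (i)} Let $y_k$ be admissible with $\nabla y_k\to\nabla y$ uniformly, and let $z_k$ be paths of $y_k$ on $\Omega\times J$ with action at most $D$. Then there is a path $z$ of $y$ with action at most $D$ such that, along a subsequence,
\begin{equation}\label{conv}
z_k(t)\to z(t)\text{ weakly in $H$ for all }t\in J,\qquad z_k\to z\text{ in }L^2_{\rm loc}(\{\omega>0\}).
\end{equation}

{\rm (ii)} Let $h=h_0(t)z^0(x)$, where $0\le h_0\in C_c^\infty(0,t_1)$, $\int h_0=1$, $z^0\in C_c^\infty(\Omega)$ and $|z^0|\le1$. Every sequence $\tau\searrow0$ has a subsequence along which $z_\tau(\cP y;h)(t)\to z(t)$ weakly in $H$ for all $t\in J$. The limit is a path of $y$ with $z(t_1)=z^0$ and action at most $C^*\|z^0\|^2$, where $C^*$ depends only on $p$. Every switch of $y$ in $\Omega\times J$ is conducting for $z$.
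\end{lemma}

\begin{proof}
(i) The weights $\omega_k$ converge uniformly to $\omega$. By \eqref{test}, the functions $(z_k(\cdot),\chi)$ are equicontinuous for every $\chi\in C_c^1(\Omega)$, which gives the first convergence. We may assume that $f_k\to f$ and $1_{\{\omega_k>0\}}\omega_k\nabla z_k\to g$ weakly in $L^2$. Then $\partial_tz=\dv(\omega f)$, and $\omega\nabla z=g$ on $\{\omega>0\}$. The bound on the action follows by lower semicontinuity. On cylinders compactly contained in $\{\omega>0\}$, the tail of the sequence $z_k$ is bounded in $L^2(H^1)\cap H^1(H^{-1})$. The Aubin--Lions lemma gives the second convergence.

(ii) By \eqref{stab}, $|z_\tau|\le1$ and $\|z_\tau(t)\|\le\|z^0\|$. Write $j_\tau=\omega_\tau f_\tau$, with $f_\tau=0$ where $\omega_\tau=0$. Testing \eqref{dq} by $z_\tau$ and using \eqref{flux}, we get
\[
\int_Q\bigl(|f_\tau|^2+\omega_\tau^2|\nabla z_\tau|^2\bigr)\le C^*\|z^0\|^2 .
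\]
In particular, $\|\tau\nabla z_\tau\|_p^p=O(\tau^2)$, so $\omega_\tau\to\omega$ in $L^{2p/(p-2)}(Q)$. Since this exponent exceeds $2$, we obtain equicontinuity as before. The limit satisfies $\partial_tz=\dv(\omega f)+h$ and $z(0)=0$, whence $z(t_1)=z^0$.

Since $\omega\le\omega_\tau$, we may assume that $\omega\nabla z_\tau\to g$ weakly in $L^2(Q)$. On every open set where $1/\omega\in L^2$, it follows that $\nabla z_\tau\to g/\omega$ weakly in $L^1$. Such sets cover $\{\omega>0\}$ and all ridges. This proves the remaining assertions.
\end{proof}

We next construct states that turn the contents of a ball by the angle $\pi$. For a path $z$ with spatial domain $K$, we put
\[
b(t):=\int_B\sgn(x_1)\,z(x,t)\,dx .
\]

\begin{lemma}\label{Lrot}
For every $\eps>0$ there are admissible functions $R^0,R^1$ with compact support in $B\times(0,1)$, and finitely many disjoint switches $K\times I_m$ of $R^1$, such that the following holds for paths on $K\times[0,1]$.

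{\rm (i)} If $z$ is a path of $R^0$, or a path of $R^1$ for which all these switches are conducting, then
\[
|b(1)+b(0)|\le\eps\,(1+\cA^{1/2}).
\]

{\rm (ii)} If $z$ is a path of $R^1$ for which all these switches are insulating, then $b(1)=b(0)$.
\end{lemma}

\begin{proof}
We work on a time interval $(0,N)$. The scaling \eqref{scal} with $\delta=1$ and $s=1/N$ transforms it into $(0,1)$ without changing the action.

Fix an odd function $F\in C^\infty(\R)$ with $\int_B|F(x_1)-\sgn x_1|\le\eps/4$. Fix $\theta\in C_c^\infty(0,1)$ with $0\le\theta\le1$ and $\theta=1$ on $[\frac13,\frac23]$. For $R^0$, let $\rho\equiv1$. For $R^1$, let $\rho:\R\to[0,1]$ be smooth and positive away from $0$, with $\rho(r)=|r|^\beta$ near $0$ and $\rho(r)=1$ for $|r|\ge1$. Constants $C$ may depend on these choices, but not on the parameters $N\in\mathbb N$ and $\kappa,\ell\in(0,\frac12)$, which will be selected in this order.

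Let $g:\R\to[0,1]$ be a smoothed $1$-periodic tent function. More precisely, $g$ is smooth, $|g'|\le1$, $g=0$ near the integers, and $g>0$, $|g'|=1$ on a union $\Theta\subset(0,1)$ of two compact intervals with $|\Theta|\ge1-\kappa$. Let $\zeta\in C_c^\infty(B)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ for $|x|\le1-\kappa$. For $m=1,\dots,N$ put
\begin{gather*}
\vartheta_m:=(m-\tfrac12)\pi/N,\qquad v_m:=e(\vartheta_m),\qquad v_m^\perp:=e'(\vartheta_m),\\
\phi_m(x):=\ell\,g(x\cdot v_m/\ell)\,\rho(x_1/\ell)\,\zeta(x).
\end{gather*}
The state is $\sum_m\theta(t-m+1)\phi_m(x)$, and it is admissible. For $R^1$, each $K\times(m-1,m)$ is a switch, because $\rho(r)/|r|^\beta$ is smooth. Since paths are constant in time outside $B$, assertion (ii) is immediate.

To prove (i), we require $\ell\|\nabla\zeta\|_\infty\le1$, so that $\omega\le C$. Let $\cA_m$ be the action on $K\times[m-1,m]$, and let
\[
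\chi_\vartheta(x):=F(x\cdot e(\vartheta)),\qquad
q_m(x):=\partial_\vartheta\chi_\vartheta(x)\big|_{\vartheta=\vartheta_m}=F'(x\cdot v_m)\,x\cdot v_m^\perp .
\]

\step{First estimate}
The support of $\phi_m$ avoids the hyperplanes $x\cdot v_m\in\ell\Z$. Hence $1_BF(\ell\lfloor x\cdot v_m/\ell\rfloor)$ is locally constant near this support. On $B$, this function differs from $\chi_{\vartheta_m}$ by at most $C\ell$. By \eqref{test},
\begin{equation}\label{rot1}
\Bigl|\int_B(z(m)-z(m-1))\,\chi_{\vartheta_m}\Bigr|\le C\ell .
\end{equation}

\step{Second estimate}
Let $U:=\{|x|\le1-\kappa,\ x\cdot v_m/\ell\in\Theta+\Z\}$. Then $|B\setminus U|\le C\kappa$, and on $U$ we have
\[
\nabla\phi_m=\pm\rho\,v_m+g\rho'\,e(0).
\]
Thus $|\nabla\phi_m|=1$ on $U$, except in the case of $R^1$ for $|x_1|<\ell$. There we use that $v_m$ and $e(0)$ are linearly independent and that $\min_\Theta g>0$. This gives
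\[
|\nabla\phi_m|\ge c_{N,\kappa}(\rho+|\rho'|)(x_1/\ell)\ge c'_{N,\kappa}|x_1/\ell|^{\beta-1}.
\]
Since $\alpha<1$, we conclude that, for $\ell$ small enough,
\begin{equation}\label{res}
\int_U|\nabla\phi_m|^{2-p}\le|B|+C_{N,\kappa}\,\ell\le|B|+1 .
\end{equation}

Let $J_m$ be the closed middle third of $[m-1,m]$. Every point of $U\times J_m$ lies in $\{\omega>0\}$ or on the ridge of a conducting switch. Hence $z(t')$ is of class $W^{1,1}$ near $U$ for a.e.\ $t'\in J_m$. Now
\[
q_m=v_m^\perp\cdot\nabla\Psi,\qquad\Psi(x):=\tfrac12F'(x\cdot v_m)\bigl(|x|^2-(1-\kappa)^2\bigr),
\]
and $U$ is a union of chords parallel to $v_m^\perp$ at whose ends $\Psi$ vanishes. Integration by parts along these chords gives
\[
\Bigl|\int_Bz(t')\,q_m\Bigr|\le C\kappa+C\int_U|\nabla z(t')| .
\]
By \eqref{res} and the Cauchy--Schwarz inequality, the mean over $J_m$ of the last integral is at most $C\cA_m^{1/2}$. Moreover, \eqref{test} and $\omega\le C$ show that $\int_Bz\,q_m$ varies by at most $C\cA_m^{1/2}$ on $[m-1,m]$. Therefore
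\begin{equation}\label{rot2}
\Bigl|\int_Bz(t)\,q_m\Bigr|\le C\bigl(\kappa+\cA_m^{1/2}\bigr)\qquad\text{for all }t\in[m-1,m].
\end{equation}

\step{Conclusion of the proof}
On $B$ we have $\chi_{\vartheta_m\pm\pi/(2N)}=\chi_{\vartheta_m}\pm\frac\pi{2N}q_m+O(N^{-2})$. By \eqref{rot1} and \eqref{rot2},
\[
\Bigl|\int_Bz(m)\chi_{m\pi/N}-\int_Bz(m-1)\chi_{(m-1)\pi/N}\Bigr|
\le C\Bigl(\ell+\frac{\kappa+\cA_m^{1/2}}N+\frac1{N^2}\Bigr).
\]
We sum over $m$. Since $\chi_\pi=-\chi_0$ and $\sum_m\cA_m^{1/2}\le(N\cA)^{1/2}$, we obtain
\[
|b(N)+b(0)|\le\frac\eps2+C\bigl(N\ell+\kappa+N^{-1}+N^{-1/2}\cA^{1/2}\bigr).
\]
It remains to take $N$ large, then $\kappa$ small, and then $\ell$ small.
\end{proof}

The next lemma is the core of the construction. It says that an arbitrarily small change of the control replaces given switches by finer ones with the opposite effect.

\begin{lemma}\label{Linv}
Let $y$ and $J$ be as in Lemma {\rm\ref{Lcomp}}, and let $\cF$ be a finite family of disjoint switches of $y$ in $\Omega\times J$. There are admissible $y_k$, $k\in\mathbb N$, with finite families $\cF_k$ of disjoint switches contained in $\bigcup\cF$, such that $y_k=y$ outside $\bigcup\cF$ and
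\begin{equation}\label{unif}
\nabla y_k\to\nabla y,\qquad\cP y_k\to\cP y\qquad\text{uniformly in }Q.
\end{equation}
Moreover, suppose that, along a subsequence, paths $z_k$ of $y_k$ with bounded action converge to a path $z$ of $y$ as in \eqref{conv}. Then:

{\rm (i)} If all switches in $\cF_k$ are conducting for $z_k$, then all switches in $\cF$ are insulating for $z$.

{\rm (ii)} If all switches in $\cF_k$ are insulating for $z_k$, then all switches in $\cF$ are conducting for $z$.
\end{lemma}

\begin{proof}
The modification will be compactly supported in the switches, so we may treat them one at a time. Consider \eqref{switch} with $c=0$ and $K^*=(-r_*,r_*)^n$.

\step{Construction}
We cut the state along $x_1=0$ and place small balls in the gap. The two halves of each ball are periodically put in contact with the two sides. Between the contacts, we apply $R^1$ and then $R^0$. If the switches of $R^1$ conduct, the ball makes a full turn and carries almost nothing across. If they insulate, it makes a half turn and acts as a pump.

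We choose the following smooth functions.
\begin{itemize}
\item $\zeta\in C_c^\infty((-r_*,r_*)^{n-1}\times I)$ equals $1$ near the projection of $\supp(\theta\eta)$ to the variables $(x',t)$.
\item $\mu$ is even and nondecreasing on $[0,\infty)$, with $\mu=0$ on $[0,2]$ and $\mu=1$ on $[3,\infty)$.
\item $\nu:\R\to[0,1]$ is $4$-periodic, with $\nu=0$ on $[1,3]$ and $\nu=1$ on $T_*:=[0,\frac12]\cup[\frac72,4]$.
\item $G_k$ is even and vanishes near $0$ and on $[4,\infty)$. It satisfies $0\le G_k'\le1$ on $[0,3]$ and $G_k'=1$ on $[1/k,3]$.
\end{itemize}
For a small $\delta\in(0,r_*/4)$, to be fixed depending on $k$, put
\[
s:=\delta/k,\qquad\lambda:=(k\delta)^{1/(p-2)},
\]
so that $\lambda^{p-2}s=\delta^2$. A \emph{cell} is a set
\[
Z=\bigl((0,2\delta i)+\delta K\bigr)\times\bigl(4sj,4s(j+1)\bigr),\qquad i\in\Z^{n-1},\ j\in\Z,
\]
whose projection $Z'$ to the variables $(x',t)$ lies in $\{\zeta=1\}$. Take $R^0,R^1$ from Lemma \ref{Lrot} with $\eps=k^{-2}$. Into each cell we place a translate of the function $R^1(x,t-1)+R^0(x,t-2)$, scaled according to \eqref{scal}. Let $w_k$ be the sum of these copies. On $K^*\times I$ we define
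\begin{equation}\label{yk}
y_k:=\mu(x_1/\delta)\,y+\lambda\delta\,\nu(t/s)\,G_k(x_1/\delta)\,\zeta(x',t)+w_k .
\end{equation}
The sum $v$ of the first two terms is smooth. It vanishes where $|x_1|\le2\delta$ and $t/s\in[1,3]+4\Z$, and this set is a neighborhood of $\supp w_k$. Thus $y_k$ is admissible, $\cP y_k=\cP v+\cP w_k$, and the copies of the switches of $R^1$ are disjoint switches of $y_k$. They form the family $\cF_k$.

\step{First estimate}
We have $y_k=y$ for $|x_1|\ge4\delta$. Keep $k$ fixed and let $\delta\to0$. Then $\lambda=o(\delta^{\beta-1})$ by the choice of $\beta$. For $|x_1|\le4\delta$ we find
\begin{gather*}
|\nabla v|\le C_k\delta^{\beta-1},\qquad|\nabla^2v|\le C_k\delta^{\beta-2},\qquad|\partial_tv|\le C_k(\delta^\beta+\lambda),\\
|\nabla w_k|\le C_k\lambda,\qquad|\cP w_k|\le C_k\lambda^{p-1}/\delta=C_kk\lambda .
\end{gather*}
In particular, $|\dv a(\nabla v)|\le C_k\delta^\gamma$. In the same strip, $|\nabla y|\le C\delta^{\beta-1}$ and $|\cP y|\le C(\delta^\beta+\delta^\gamma)$. We can therefore fix $\delta=\delta_k\le1/k$ in such a way that \eqref{unif} holds and
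\begin{equation}\label{small}
\lambda\|G_k'\|_\infty\le\delta^{\beta-1}/k .
\end{equation}
From now on, constants $C$ do not depend on $k$.

We rescale the restriction of $z_k$ to a cell $Z$ to a path on $K\times[0,4]$. Let $\cA_Z$ be its action and $b_Z$ the corresponding function $b$. There are at most $C/(\delta^{n-1}s)=Ck\delta^{-n}$ cells, and $\sum_Z\delta^n\cA_Z\le C$. Hence
\begin{equation}\label{count}
\sum_Z\delta^n\le Ck,\qquad\sum_Z\delta^n\cA_Z^{1/2}\le Ck^{1/2}.
\end{equation}

\step{Second estimate}
We prove (i). Lemma \ref{Lrot}(i), applied on $[1,2]$ and on $[2,3]$, gives
\[
|b_Z(3)-b_Z(1)|\le2k^{-2}(1+\cA_Z^{1/2}).
\]
Let $M(t):=\int_{K^*}\sgn(x_1)z_k(t)$. While $t/s\in[-1,1]+4\Z$, the function \eqref{yk} is supported in a compact subset of $K^*\setminus\{x_1=0\}$, so $M$ is constant by \eqref{test}. While $t/s\in[1,3]+4\Z$, its support consists of a compact subset of $K^*\cap\{|x_1|\ge2\delta\}$ and of compact subsets of the open balls inscribed in the current cells. The part of $M$ coming from the complement of these balls is then constant. By \eqref{count},
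\[
|M(\sup I)-M(\inf I)|\le\sum_Z\delta^n|b_Z(3)-b_Z(1)|\le C/k .
\]
Assertion (i) follows from the first convergence in \eqref{conv}.

\step{Third estimate}
We now assume the hypothesis of (ii). Lemma \ref{Lrot} gives $b_Z(2)=b_Z(1)$, and therefore
\[
|b_Z(1)+b_Z(3)|\le k^{-2}(1+\cA_Z^{1/2}).
\]
For $t\in[0,1]\cup[3,4]$, the rescaled state in the cell is $\nu(t)G_k(x_1)$, and its weight is at most $1$. Given $\sigma>0$, we use in \eqref{test} a function $\chi\in C_c^1(B)$ with $\int_B|\chi-\sgn x_1|\le\sigma$. We see that $b_Z$ varies by at most $2\sigma+C_\sigma\cA_Z^{1/2}$ on each of the intervals $[0,1]$ and $[3,4]$. Hence
\begin{equation}\label{third}
\Bigl|\int_{T_*}b_Z\,dt\Bigr|\le k^{-2}+2\sigma+C_\sigma\cA_Z^{1/2}.
\end{equation}

\step{Fourth estimate}
We compare $b_Z$ with the values of $z_k$ on the two sides of the gap. Regard the ridge $\Gamma$ as an open set in the variables $(x',t)$, and note that $\zeta=1$ on $\Gamma$. Fix $\varphi\in C_c^0(\Gamma)$ with $|\varphi|\le1$, and a compact neighborhood $\Gamma_0\subset\Gamma$ of its support. There are $c_0,r_0>0$ such that
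\[
\sgn(x_1)\,\partial_1y\ge c_0|x_1|^{\beta-1}\qquad\text{for }|x_1|\le r_0,\ (x',t)\in\Gamma_0 .
\]
Let $\Gamma_k$ be the part of $\Gamma_0$ where $t/s\in T_*+4\Z$. Since $y\ge0$, we infer from \eqref{yk} and \eqref{small} that, for large $k$ and $(x',t)\in\Gamma_k$,
\[
\sgn(x_1)\,\partial_1y_k\ge
\begin{cases}
\lambda&\text{if }\delta/k\le|x_1|\le3\delta,\\
\frac12c_0|x_1|^{\beta-1}&\text{if }3\delta\le|x_1|\le r_0 .
\end{cases}
\]
Let $r\in(0,r_0)$ be fixed and $k$ large. As $\lambda^{p-2}=k\delta$, the integral of $\omega_k^{-2}$ over $\delta/k<|x_1|<r$ is at most $6/k+Cr^{1-\alpha}$. By the Cauchy--Schwarz inequality, the function
\[
o_k(x',t):=1_{\Gamma_k}(x',t)\int_{\delta/k<|x_1|<r}|\partial_1z_k|\,dx_1
\]
satisfies
\begin{equation}\label{osc}
\int_{\Gamma_0}o_k\le C\,(k^{-1}+r^{1-\alpha})^{1/2},
\end{equation}
with $C$ independent of $r$.

Put $d_k:=z_k(r,\cdot)-z_k(-r,\cdot)$. Let $\varpi$ be the periodic extension of the function $(1-|x'|^2)_+^{1/2}\,1_{T_*}(t)$ from $(-1,1)^{n-1}\times(0,4)$, and let $\varpi_k(x',t):=\varpi(x'/\delta,t/s)$. Note that $(1-|x'|^2)_+^{1/2}$ is the length of each half of the chord of $B$ above $x'$.

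For a cell with $Z'\subset\Gamma_0$, we replace $z_k$ on these half chords by its values at $x_1=\pm r$. The error is controlled by $o_k$ where $|x_1|>\delta/k$, and by $|z_k|\le1$ elsewhere. Since $\delta^{n-1}s=\delta^n/k$, this gives
\begin{equation}\label{fourth}
\Bigl|\int_{Z'}\varpi_kd_k-\frac{\delta^n}k\int_{T_*}b_Z\,dt\Bigr|\le C\,\frac{\delta^n}{k^2}+\int_{Z'}o_k .
\end{equation}

\step{Conclusion of the proof}
For large $k$, the sets $Z'\subset\Gamma_0$ cover $\supp\varphi$ up to a null set, and their diameters tend to zero. We sum \eqref{fourth} over these cells and use \eqref{count}, \eqref{third}, \eqref{osc} and the uniform continuity of $\varphi$. The result is
\[
\limsup_{k\to\infty}\Bigl|\int_\Gamma\varphi\,\varpi_k\,d_k\Bigr|\le C\sigma+Cr^{(1-\alpha)/2}.
\]
By \eqref{conv}, $z_k\to z$ in $L^1((-r_0,r_0)\times\Gamma_0)$. Along a further subsequence, we therefore have $d_k\to z(r,\cdot)-z(-r,\cdot)$ in $L^1(\Gamma_0)$ for a.e.\ $r$. The functions $\varpi_k$ converge weakly star to the mean of $\varpi$, which is positive. Since $\sigma$ is arbitrary,
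\[
\Bigl|\int_\Gamma\varphi\,\bigl(z(r,\cdot)-z(-r,\cdot)\bigr)\Bigr|\le Cr^{(1-\alpha)/2}\qquad\text{for a.e.\ }r\in(0,r_0).
\]
Letting $r\to0$, we obtain $\int_\Gamma\varphi\,(z^+-z^-)=0$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tdeg}]
Fix $F_0\in C_c^\infty(B)$ with $|F_0|\le1$ and $\int_B|F_0-\sgn x_1|\le|B|/8$. Take $R^1$ from Lemma \ref{Lrot}, with $\eps$ so small that $\eps(1+(C^*|B|)^{1/2})\le|B|/8$. With $t_1:=s:=T/4$ and $\lambda^{p-2}s=\delta^2$, put
\[
y^0(x,t):=\lambda\delta\,R^1\bigl(x/\delta,(t-t_1)/s\bigr),
\]
and let $\cF^0$ be the corresponding family of switches. Since $\lambda^{p-1}/\delta\to0$ as $\delta\to0$, we can fix $\delta$ such that $\delta\overline K\subset\Omega$ and $\|\cP y^0\|_\infty\le\eps_0/2$.

With $h_0$ as in Lemma \ref{Lcomp}(ii), we define
\[
z^0:=F_0(\cdot/\delta),\qquad h:=h_0(t)z^0,\qquad\psi:=\frac{h_0(t-T/2)\,z^0}{\delta^n|B|},\qquad L(z):=\int_Qz\psi .
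\]
In the rest of the proof, we consider only paths on $\Omega\times[t_1,T]$ with $z(t_1)=z^0$ and action at most $C^*\delta^n|B|$. We construct admissible $y^m$ and finite families $\cF^m$ of disjoint switches such that, for all such paths of $y^m$,
\begin{equation}\label{Pm}
\begin{aligned}
(-1)^mL(z)&<-\tfrac12&&\text{if all switches in $\cF^m$ are conducting},\\
(-1)^mL(z)&>\tfrac12&&\text{if all switches in $\cF^m$ are insulating}.
\end{aligned}
\end{equation}
For $m=0$, the rescaled path on $K\times[0,1]$ has action at most $C^*|B|$, and $b(0)\ge\frac78|B|$. Moreover, $z$ is constant in time for $t\ge T/2$. Lemma \ref{Lrot} gives $L(z)\le-\frac58$ in the first case and $L(z)\ge\frac68$ in the second.

Suppose that \eqref{Pm} holds for some $m$, and put $u^m:=\cP y^m$. By Lemma \ref{Lcomp}(ii) and the first line of \eqref{Pm}, we can choose $\tau_m\in(0,2^{-m})$, smaller than its predecessors, such that
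\begin{equation}\label{taum}
(-1)^mL\bigl(z_{\tau_m}(u^m;h)\bigr)<-\tfrac12 .
\end{equation}
Now apply Lemma \ref{Linv} to $(y^m,\cF^m)$. For all large $k$, the pair $(y_k,\cF_k)$ satisfies \eqref{Pm} with $m+1$ in place of $m$. Otherwise, one of the two lines would be violated by paths $z_k$ for infinitely many $k$. By Lemma \ref{Lcomp}(i) and Lemma \ref{Linv}, a limit of these paths would then violate the other line of \eqref{Pm} for $y^m$.

We take $(y^{m+1},\cF^{m+1}):=(y_k,\cF_k)$, with $k$ so large that, in addition,
\[
\|u^{m+1}-u^m\|_\infty\le2^{-m-4}\min\Bigl\{\eps_0,\frac{\tau_m}{T\|\psi\|_1}\Bigr\}.
\]
All $u^m$ are supported in $\delta\overline K\times[T/4,T/2]$. They converge uniformly to some $\bar u\in C_c^0(Q)$ with $\|\bar u\|_\infty\le\eps_0$. By \eqref{stab},
\[
\bigl|L(z_{\tau_m}(\bar u;h))-L(z_{\tau_m}(u^m;h))\bigr|\le\frac{2T\|\psi\|_1}{\tau_m}\,\|\bar u-u^m\|_\infty\le\frac14 .
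\]
Together with \eqref{taum}, this yields \eqref{main}.
\end{proof}

\section{Nondifferentiability of the control-to-state operator for $p<2$}

\begin{theorem}\label{Tsing}
The assertion of Theorem {\rm\ref{Tdeg}} also holds for $1<p<2$.
\end{theorem}

Now the flat parts of the state are perfect conductors, and small states act quickly. We fix an open ball $B_0$ centered at $0$ with $\overline{B_0}\subset\Omega$. A \emph{block} of length $s$ is a solution $y$ of \eqref{ss1}--\eqref{ss2} on $[0,s]$ with $y(0)=y(s)=0$, whose control is continuous and vanishes for $x\notin B_0$ and for $t\in\{0,s\}$.

For $v\in H$ and $\tau>0$, let $y_\tau$ be the solution with the same control and the initial value $\tau v$. We put
\[
\cZ_\tau(t)v:=(y_\tau(t)-y(t))/\tau .
\]
By \eqref{stab}, the maps $\cZ_\tau(t)$ are nonexpansive in $H$. When blocks are concatenated, these maps are composed. The scaling \eqref{scal} with $\delta=1$ multiplies the length of a block by $\lambda^{2-p}$ and its control by $\lambda^{p-1}$. At corresponding times, it replaces $\cZ_\tau$ by $\cZ_{\tau/\lambda}$. Thus the length and the control can both be made arbitrarily small.

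\begin{lemma}\label{Lavg}
Let $U_1,\dots,U_M\subset B_0$ be disjoint nonempty open convex sets. Let $\Pi$ be the orthogonal projection of $H$ onto the span of their indicator functions, and let $\eps\in(0,1)$. There are a block $y$ of length $1$ and a linear map $\widetilde\Pi:H\to C_c^\infty(B_0)$ such that, for every $w\in H$ with $\|w\|\le1$, we have $\|\widetilde\Pi w-\Pi w\|\le\eps$ and the following properties.

{\rm (i)} $\|\cZ_\tau(t)v-\widetilde\Pi w\|\le\|v-\widetilde\Pi w\|+\eps$ for all $v\in H$, $\tau>0$ and $t\in[0,1]$.

{\rm (ii)} If $0\le h_0\in C_c^\infty(0,1)$ and $\int h_0=1$, then $\|z_\tau(\cP y;h_0\widetilde\Pi w)(1)-\widetilde\Pi w\|\le\eps$ for all $\tau>0$.

{\rm (iii)} If $w$ is bounded, then
\[
\limsup_{\tau\searrow0}\|\cZ_\tau(1)w-\Pi w\|\le\bigl(6+2|B_0|^{1/2}\|w\|_\infty\bigr)\eps .
\]
\end{lemma}

\begin{proof}
Choose compact convex sets $W_i\subset U_i$ with smooth boundary and $|U_i\setminus W_i|\le\eps^2|U_i|$. Put $d_i:=\operatorname{dist}(\cdot,W_i)/\kappa$, with $\kappa>0$ so small that $\{d_i\le1\}\subset U_i$. Let $g\in C^\infty(\R)$ equal $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, with $g'(r)$ a negative multiple of $\exp(-1/(r(1-r)))$ on $(0,1)$. Then $\phi:=\sum_ig(d_i)$ and $a(\nabla\phi)$ are smooth. Fix $\gamma_0\in(1,\frac1{2-p})$. For every $\Lambda>0$,
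\[
y(x,t):=\Lambda\,(t(1-t))^{\gamma_0}\phi(x)
\]
is a block, because $\gamma_0>1$.

Take smooth functions $\xi_i$ with $0\le\xi_i\le1$, $\xi_i=1$ on $\{d_i\le\frac13\}$ and $\xi_i=0$ on $\{d_i\ge\frac23\}$. We define
\[
\widetilde\Pi w:=\sum_i\Bigl(\frac1{|U_i|}\int_{U_i}w\Bigr)\xi_i .
\]
Then $\|\widetilde\Pi w-\Pi w\|\le\eps\|w\|$. On the supports of the $\nabla\xi_i$, the function $|\nabla\phi|$ is bounded away from zero. Since $\gamma_0(2-p)<1$, it follows that
\[
\Xi:=\sup_{\|w\|\le1}\int_0^1\!\!\int_{\{\nabla\widetilde\Pi w\ne0\}}|\nabla y|^{p-2}|\nabla\widetilde\Pi w|^2\le C\Lambda^{p-2}.
\]
We take $\Lambda$ so large that $C_p\Xi\le\eps^2$ for the constants $C_p$ occurring below.

\step{First estimate}
Let $\chi:=\widetilde\Pi w$ and $z_\tau:=\cZ_\tau(\cdot)v$. By \eqref{flux} and Young's inequality,
\[
-j_\tau\cdot\nabla(z_\tau-\chi)\le C_p\,\omega_\tau^2|\nabla\chi|^2 .
\]
Since $p<2$, we have $\omega_\tau^2\le|\nabla y|^{p-2}$. Testing \eqref{dq}, with $h=0$, by $z_\tau-\chi$, we obtain
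\begin{equation}\label{keep}
\|z_\tau(t)-\chi\|^2\le\|z_\tau(t')-\chi\|^2+C_p\Xi\qquad\text{for }0\le t'\le t\le1 .
\end{equation}
This proves (i). The same computation with $(\int_0^th_0)\chi$ in place of $\chi$ proves (ii).

\step{Second estimate}
From now on, $w$ is bounded and $z_\tau:=\cZ_\tau(\cdot)w$. By \eqref{stab}, \eqref{dq} and \eqref{flux},
\begin{equation}\label{diss}
\|z_\tau(t)\|\le1,\qquad|z_\tau|\le\|w\|_\infty,\qquad\int_0^1\!\!\int_\Omega\omega_\tau^2|\nabla z_\tau|^2\le C_p .
\end{equation}
Let $\|w'\|\le1$. Testing \eqref{dq} by $\widetilde\Pi w'$, we get $|(z_\tau(t)-w,\widetilde\Pi w')|\le(C_p\Xi)^{1/2}\le\eps$. Replacing $\widetilde\Pi w'$ by $\Pi w'$ costs at most $2\eps$. Thus
\begin{equation}\label{means}
\|\Pi z_\tau(t)-\Pi w\|\le3\eps\qquad\text{for all }t\in[0,1].
\end{equation}

\step{Conclusion of the proof}
On $\{\nabla\phi=0\}$, the integrand in \eqref{diss} equals $\tau^{p-2}|\nabla z_\tau|^p$. Hence there are times $t_\tau\in(0,1)$ with $z_\tau(t_\tau)\in V$ and
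\[
\int_{\{\nabla\phi=0\}}|\nabla z_\tau(t_\tau)|^p\le C\tau^{2-p}.
\]
By Poincar\'e's inequality, $z_\tau(t_\tau)$ minus its mean over $W_i$ tends to zero in $L^p(W_i)$.

Next, extend $z_\tau(t_\tau)$ by zero to an open ball containing $\overline\Omega$. Since $n\ge2$, removing the disjoint convex sets $\{d_i\le1\}$ from this ball leaves a connected smooth domain. On this domain $\nabla\phi=0$, and $z_\tau(t_\tau)$ vanishes on a fixed open subset of it. By Poincar\'e's inequality again, $z_\tau(t_\tau)\to0$ in $L^p(\Omega\setminus\bigcup_iU_i)$.

Owing to the uniform bound in \eqref{diss}, both convergences also hold in $L^2$. The remaining set $\bigcup_i(U_i\setminus W_i)$ has measure at most $\eps^2|B_0|$. As $\Pi$ is an orthogonal projection, we conclude that
\[
\limsup_{\tau\searrow0}\|z_\tau(t_\tau)-\Pi z_\tau(t_\tau)\|\le2|B_0|^{1/2}\|w\|_\infty\,\eps .
\]
Finally, \eqref{keep} with $t'=t_\tau$ gives $\|z_\tau(1)-\Pi w\|\le\|z_\tau(t_\tau)-\Pi w\|+3\eps$. In view of \eqref{means}, this proves (iii).
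\end{proof}

In the rest of this section, $\chi_\vartheta(x):=c\,(x\cdot e(\vartheta))\,1_{B_0}(x)$, where $c>0$ is such that $\|\chi_\vartheta\|=1$.

\begin{lemma}\label{Lturn}
For all $\vartheta\in\R$ and $\eps>0$ there is a block of length $s\le\eps$, whose control is bounded by $\eps$, such that
\[
\limsup_{\tau\searrow0}\|\cZ_\tau(s)\chi_\vartheta+\chi_\vartheta\|\le\eps .
\]
\end{lemma}

\begin{proof}
Let $\vartheta':=\vartheta+\pi/N$, and let the $U_i$ be the slices of $B_0$ of width $\ell$ orthogonal to $e(\vartheta')$. By symmetry, $\Pi\chi_\vartheta=\cos(\pi/N)\,\Pi\chi_{\vartheta'}$. Moreover, $\Pi\chi_{\vartheta'}\to\chi_{\vartheta'}$ as $\ell\to0$, and $1-\cos(\pi/N)\le5N^{-2}$. Lemma \ref{Lavg}(iii) thus provides a block with
\[
\limsup_{\tau\searrow0}\|\cZ_\tau(1)\chi_\vartheta-\chi_{\vartheta'}\|\le6N^{-2}.
\]
We concatenate $N$ such blocks, advancing the angle each time. The maps $\cZ_\tau$ are nonexpansive, so the errors add up to at most $6/N$. Since $\chi_{\vartheta+\pi}=-\chi_\vartheta$, it remains to take $N\ge6/\eps$ and to rescale.
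\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsing}]
Let $\eps:=1/10$. We apply Lemma \ref{Lavg}, with accuracy $\eps/2$, to slices orthogonal to $e(0)$. We take them so thin that $\tilde\chi:=\widetilde\Pi\chi_0$ satisfies $\|\tilde\chi-\chi_0\|\le\eps$. After rescaling, we obtain a block $y^*$ of length $s^*\le T/8$ whose control is bounded by $\eps_0$. Properties (i) and (ii) of the lemma hold for all $\tau$, so they survive the rescaling.

We put $\bar u:=0$ up to the time $T/8$, and we run $y^*$ from $T/8$ to $t_0:=T/8+s^*$. Let $h:=h_0(t-T/8)\tilde\chi$, where $0\le h_0\in C_c^\infty(0,s^*)$ and $\int h_0=1$. We write $z_\tau:=z_\tau(\bar u;h)$, noting that $z_\tau(t)$ depends only on the values of $\bar u$ before $t$. By Lemma \ref{Lavg}(ii),
\[
\|z_\tau(t_0)-\chi_0\|\le2\eps\qquad\text{for all }\tau>0 .
\]

Put $\sigma_0:=T/8$. Suppose that $\bar u$ has been defined up to $t_{m-1}$, and that $\sigma_{m-1}>0$ has been chosen. On an interval $[t_{m-1},t_m]$ we run a block from Lemma \ref{Lturn}, with $\vartheta=(m-1)\pi$ and accuracy $2^{-m}\min\{\eps,\eps_0,\sigma_{m-1}\}$. Adding up the errors, we find $\tau_m\in(0,2^{-m})$ with
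\[
\|z_{\tau_m}(t_m)-(-1)^m\chi_0\|\le3\eps .
\]
The unperturbed state vanishes at $t_m$, so the perturbed state at that time is $v_m:=\tau_mz_{\tau_m}(t_m)$. We choose $\sigma_m\in(0,\sigma_{m-1}]$ such that every solution starting from $v_m$, with a control bounded by $\eps_0$, stays within distance $\eps\tau_m$ of $v_m$ in $H$ during the time $\sigma_m$. This is possible by \eqref{stab} and the continuity of the solution with zero control.

The times $t_m$ increase to some $t_\infty\le3T/8$, and $t_\infty-t_m\le\sigma_m$. On $[t_\infty,t_\infty+s^*]$ we use the control of $y^*$ once more, and afterwards we put $\bar u:=0$. Then $\bar u\in C_c^0(Q)$ and $\|\bar u\|_\infty\le\eps_0$.

The state $\cS(\bar u)$ vanishes at every $t_m$, and hence at $t_\infty$. By the choice of $\sigma_m$,
\[
\|z_{\tau_m}(t_\infty)-(-1)^m\chi_0\|\le4\eps .
\]
Lemma \ref{Lavg}(i), with $w=(-1)^m\chi_0$, now gives
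\[
\|z_{\tau_m}(t)-(-1)^m\tilde\chi\|\le6\eps\qquad\text{for }t\in[t_\infty,t_\infty+s^*].
\]
With $\psi:=h_0(t-t_\infty)\tilde\chi$, we arrive at
\[
(-1)^m\int_Qz_{\tau_m}\psi\ge\|\tilde\chi\|\,(\|\tilde\chi\|-6\eps)\ge(1-\eps)(1-7\eps)>\frac14 .
\]
This proves \eqref{main}.
\end{proof}

\section{Consequences for the control problem}

We return to {\bf (CP)} and write $\widetilde{\mathcal J}(u):=\mathcal J(\cS(u),u)$ for the reduced cost.

\begin{corollary}
Assume {\bf (H1)} and {\bf (H2)}.

{\rm (i)} The controls at which $\cS:L^2(Q)\to L^2(Q)$ is not weakly directionally differentiable are dense in $L^2(Q)$.

{\rm (ii)} For all $\alpha_u\ge0$ and $u_{\max}>0$ there are a target $y_Q\in L^\infty(Q)$, a control $\bar u\in C_c^0(Q)$ with $\|\bar u\|_\infty<u_{\max}$, and a direction $h\in C_c^\infty(Q)$ such that
\[
\liminf_{\tau\searrow0}\frac{\widetilde{\mathcal J}(\bar u+\tau h)-\widetilde{\mathcal J}(\bar u)}\tau<0<
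\limsup_{\tau\searrow0}\frac{\widetilde{\mathcal J}(\bar u+\tau h)-\widetilde{\mathcal J}(\bar u)}\tau .
\]
\end{corollary}

\begin{proof}
(i) Let $u\in L^2(Q)$ and $T'\in(0,T)$. Apply Theorem \ref{Tdeg} or Theorem \ref{Tsing} on $\Omega\times(0,T')$ with $\eps_0=1$, and continue $\bar u$ by $u$ for $t>T'$. Since $\psi$ vanishes for $t>T'$, \eqref{main} remains true. The resulting controls tend to $u$ in $L^2(Q)$ as $T'\to0$.

(ii) Take $\bar u,h,\psi$ as in \eqref{main}, with $\eps_0<u_{\max}$, and put $y_Q:=\cS(\bar u)-M\psi$. By \eqref{stab},
\[
\frac{\widetilde{\mathcal J}(\bar u+\tau h)-\widetilde{\mathcal J}(\bar u)}\tau
=M\int_Qz_\tau(\bar u;h)\,\psi+\alpha_u\int_Q\bar uh+O(\tau).
\]
For large $M$, the assertion follows from \eqref{main}.
\end{proof}

\begin{remark}
As a Lipschitz map between separable Hilbert spaces, $\cS$ is G\^ateaux differentiable on a dense set \cite{Mi}. Our results do not affect optimality conditions obtained by regularization, and we do not claim that the controls constructed here are optimal. The constructions need at least two space variables and a nonzero control. They do not decide the case $n=1$, the case of $C^\infty$ controls, or the differentiability of the unforced flow with respect to the initial datum.
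\end{remark}

\end{document}
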